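\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\sgn}{sgn}

\title[Fluctuations along the genome]{Limit laws along the genome for the coalescent with recombination and application to a stationary branching population}
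\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the genealogy of $n$ recombining chromosomes of length $R$, in a population whose size is deterministic or follows a stationary quadratic branching process. We find the asymptotic law, as $R$ goes to infinity, of additive local statistics of the sample, such as the number of segregating sites or the total length of the trees. This law is within $O(R^{-c})$ of an explicit infinitely divisible law. It follows that a central limit theorem holds on the scale $\sqrt{R\log R}$, with only one half of the true variance, and that composite likelihood estimators are asymptotically normal. For the total length we also let $n$ grow, and find transitions at $n=\sqrt R$ and $n=R$. Finally, we simulate exactly the recombining genealogy of the branching population. The limit theorems rely on a martingale indexed by time rather than by position.
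\end{abstract}

\maketitle

\section{Introduction}

The coalescent with recombination of Hudson \cite{hudson}, see also Griffiths and Marjoram \cite{gm}, is the standard model for the ancestry of $n$ chromosomes. Backward in time, each pair of ancestral lineages merges at rate $\lambda(t)$, which is inversely proportional to the population size. Each lineage is cut in two at rate $1$ per unit of chromosome length, and mutates at rate $\mu$ per unit of length. Every locus $x$ thus receives a genealogical tree, whose total length we denote by $L(x)$. We set $\lambda_0=\lambda(0)$ and $G(t)=\int_0^t\lambda(s)\,ds$, and assume that for some $C<\infty$ and $\alpha\in(0,1]$:
\begin{equation}\label{eq:H}
\begin{gathered}
\lambda(t)+\lambda(t)^{-1}\le C(1+t)^C\quad\text{and}\quad t\le C(1+G(t))\quad\text{for }t\ge0,\\
|\lambda(t)-\lambda_0|\le Ct^\alpha\quad\text{for } t\le 1.
\end{gathered}
\end{equation}
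A population of constant size corresponds to $\lambda\equiv1$. Another example is $\lambda(t)=2\beta/Z_{-t}$, where $\beta,\theta>0$ and $Z$ is the stationary solution of
\begin{equation}\label{eq:Z}
dZ_t=\sqrt{2\beta Z_t}\,dB_t+2\beta(1-\theta Z_t)\,dt.
\end{equation}
Our limit theorems then hold conditionally on $Z$. For this branching population and a single locus, Abraham and Delmas \cite{ad} simulate the tree exactly and prove that its compensated length converges as $n\to\infty$. See also \cite{bd,adh}, and \cite{pww} for constant size. \medskip

Genetic data are collected along whole chromosomes, and inference rests on sums, over a chromosome of large length $R$, of quantities observed in short windows. The variance of the number of segregating sites is classical \cite{griffiths,hudson,kh}. Fearnhead \cite{fearnhead} and Wiuf \cite{wiuf} proved laws of large numbers, and deduced that composite likelihood estimators are consistent; see the survey \cite{lf}. Confidence intervals require a limit law. To our knowledge none has been proved, even for two chromosomes in a population of constant size. There are two obstacles: the sequence of trees is not Markov, and its correlations decay like the inverse of the distance, so they are not summable. This slow decay is also present in the sequentially Markov approximation, see Terhorst \cite{terhorst}.

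Fix $n\ge2$ and a width $w\in\N^*$. Let $\cd_k$ be the data in the window $[k,k+w)$: the positions, relative to $k$, of the segregating sites, each with the set of individuals who carry the mutation. A \emph{local statistic} is a sequence of the form
\begin{equation}\label{eq:local}
f_k=F(\cd_k)+a\int_k^{k+1}L(x)\,dx,
\end{equation}
where $a\in\R$ and $F$ is measurable with $|F(\cd)|\le C(1+\Card\cd)^C$. This covers the site frequency spectrum, pairwise differences, haplotype counts, and linkage disequilibrium at bounded distance. For $R\in\N^*$ we put
\[
\Sigma_R=\Sigma_R(f)=\sum_{k=0}^{R-1}\big(f_k-\E[f_k]\big).
\]
For a pair $p=\{i,j\}$ of individuals, let $\P^p$ be the law of the model in which $i$ and $j$ form a single lineage at time $0$. The effect of duplicating a chromosome in the sample is measured by
\[
\delta_p=\delta_p(f)=\E^p[f_0]-\E[f_0],\qquad \kappa=\kappa(f)=\lambda_0\sum_p\delta_p^2 .
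\]
Here is our main result, which is proved in Section \ref{sec:local}.

\begin{theoA}\label{thm:A}
Assume \eqref{eq:H} and let $f$ be a local statistic.
\begin{itemize}
\item[(i)] \textbf{Variance}. We have $\Var(\Sigma_R)=\kappa R\log R+O(R)$, and the following limit exists:
\[
v=v(f)=\lim_{D\to\infty}\Big(\sum_{|k|\le D}\Cov(f_0,f_k)-\kappa\log D\Big).
\]
\item[(ii)] \textbf{Central limit theorem}. In distribution, as $R\to\infty$,
\[
\frac{\Sigma_R}{\sqrt{R\log R}}\longrightarrow\cn\Big(0,\frac\kappa2\Big).
\]
If $g$ is a local statistic with $\kappa(g)=0$, then $\Sigma_R(g)/\sqrt R$ converges jointly to an independent $\cn(0,v(g))$ variable.
\item[(iii)] \textbf{Approximation with polynomial error}. Assume $\kappa>0$ or $v>0$. For large $R$, set
\[
Y_R=\Big(R\big(v+\tfrac\kappa4\log R-\tfrac{3\kappa}2\big)\Big)^{1/2}\,W+\sum_p\delta_p\,\big(P_p-\E[P_p]\big),
\]
where $W$ is standard Gaussian, $P_p$ is the sum of the atoms of a Poisson point measure with intensity $\lambda_0R\,x^{-3}\ind_{\{x>R^{1/4}\}}dx$, and all these variables are independent. Then, for some $c>0$,
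\[
\sup_{y\in\R}\big|\P(\Sigma_R\le y)-\P(Y_R\le y)\big|=O(R^{-c}).
\]
\end{itemize}
\end{theoA}

When $\kappa>0$, the usual central limit theorem is therefore false: the limit of $\Sigma_R/\sqrt{\Var\Sigma_R}$ is $\cn(0,1/2)$. For instance, take $\lambda\equiv1$ and $h_n=\sum_{j<n}1/j$. The number $\mathrm{Seg}_R$ of segregating sites has $\delta_p=-2\mu/(n-1)$, so that
\[
\frac{\mathrm{Seg}_R-2\mu h_nR}{\sqrt{R\log R}}\longrightarrow\cn\Big(0,\frac{\mu^2n}{n-1}\Big),
\quad\text{while}\quad
\frac{\Var(\mathrm{Seg}_R)}{R\log R}\longrightarrow\frac{2\mu^2n}{n-1}\cdot
\]

The atoms in (iii) stand for the long segments which two individuals inherit from a very recent ancestor. The density $x^{-3}$ of their lengths is well known \cite{palamara}, and Carmi et al.\ \cite{carmi} study them under a renewal approximation. Segments longer than $\sqrt R$ produce half of the variance, although a typical sample contains none that is much longer. A factor $2$ of the same origin occurs for billiards with cusps \cite{bcd}.

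From Theorem \ref{thm:A} we deduce in Corollary \ref{cor:cl} the asymptotic normality of regular composite likelihood estimators. Their rate is $\sqrt{R/\log R}$ in at most one direction of the parameter space, and $\sqrt R$ in the orthogonal directions. \medskip

We next let the sample grow with the chromosome, and consider the total length $\Lambda_{n,R}=\int_0^RL(x)\,dx$.

\begin{theoA}\label{thm:B}
Assume \eqref{eq:H}. Let $n,R\to\infty$ with $\log n/\log R\to\rho\in[0,\infty]$. Then, in distribution,
\[
\frac{\Lambda_{n,R}-\E[\Lambda_{n,R}]}{\sqrt{R\log R}}\longrightarrow
\cn\Big(0,\frac{\min(1+8\rho,\ 2+6\rho,\ 8)}{\lambda_0}\Big),
\]
whereas $\Var(\Lambda_{n,R})\sim\lambda_0^{-1}\min(2+6\rho,\,8)\,R\log R$.
\end{theoA}

Thus the true variance gives the right normalization exactly when $\rho\ge1/2$. In the branching population $1/\lambda_0=Z_0/2\beta$, and the limit depends on the demographic history only through the present size. \medskip

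Our last result provides a recombining counterpart to the simulation in \cite{ad}. It does not address the question, raised there, of conditioning on a pedigree. We write $\Gamma_k$ for a gamma variable with shape $k$ and rate $1$, and $c_\theta(t)=2\theta/(\ee^{2\beta\theta t}-1)$.

\begin{theoA}\label{thm:C}
Start with $n$ lineages and $z=\Gamma_2/2\theta$. Repeat the following steps, with fresh randomness, until every locus has a single ancestor. Here $k$ is the current number of lineages and $r$ their total rate of cuts.
\begin{itemize}
\item[(i)] \textbf{Waiting time}. Draw independently $V\sim\Gamma_{k-1}$, $U\sim\mathrm{Beta}(1,k)$ and $E$ exponential with rate $r$. Advance time by $T=\min(T',E)$, where
\[
T'=\frac1{2\beta\theta}\log\Big(1+\frac{2\theta zU}{V}\Big).
\]
\item[(ii)] \textbf{Event}. If $T'<E$, merge a uniform pair of lineages. Otherwise make a cut, chosen proportionally to the rates.
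\item[(iii)] \textbf{Population size}. Draw $P$ Poisson with mean $zc_\theta(T)-V$. Replace $z$ by $\Gamma_{k+P+\ind_{\{E<T'\}}}/(c_\theta(T)+2\theta)$.
\end{itemize}
The output is distributed as the coalescent with recombination in the population \eqref{eq:Z}, together with the population sizes at the times of its events.
\end{theoA}

To prove the first two theorems, we reveal the ancestry of the whole chromosome backward in time and follow the conditional expectation of the statistic. Two distant windows contribute to the same jump of this martingale only when two lineages merge which both meet both windows. That such mergers are rare is the idea behind the loose-linkage results of \cite{jfs,alberti} and the mixing estimate of \cite{dpp}. We then use the classical method of stochastic exponentials \cite[Chapter VIII]{js}. An identity, \eqref{eq:double} below, writes the exponent as an integral over pairs of loci. As a result, only the dependence between \emph{two} regions ever has to be estimated.

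Section \ref{sec:not} defines the model and the martingales, and Section \ref{sec:common} bounds the dependence between two windows. Theorem \ref{thm:A} and its statistical consequences are proved in Section \ref{sec:local}, Theorem \ref{thm:B} in Section \ref{sec:length} and Theorem \ref{thm:C} in Section \ref{sec:simul}.

\section{Notations}\label{sec:not}

We write $[n]=\{1,\dots,n\}$. The letters $C,c$ denote positive constants which may change from line to line. They may depend on $n$, except in Section \ref{sec:length}.

\subsection{The coalescent with recombination}

Let $I\subset\R$ be a finite union of bounded intervals, possibly reduced to points. The state of the process is a finite partition of $[n]\times I$, whose blocks are called lineages. Initially they are the sets $\{i\}\times I$. A lineage \emph{meets} $J$ if it contains some $(i,x)$ with $x\in J$, and \emph{carries} $x$ if it meets $\{x\}$. There are three kinds of events.
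\begin{itemize}
\item Each pair of lineages is replaced by its union at rate $\lambda(t)$.
\item Each lineage is cut at $x$, at rate $dx$, into its parts over $(-\infty,x)$ and $[x,\infty)$, provided neither is empty.
\item Each lineage $A$ mutates at rate $\mu\,dx$ on the loci it carries. The carriers of a mutation at $x$ are the $i$ such that $(i,x)\in A$. The site is segregating if some individual is not a carrier.
\end{itemize}
Let $(\cf_t)$ be the filtration of these events. The model is invariant under translations. It is also consistent, as one reads on the rates: its trace on a subset of the loci, or of the individuals, is an $(\cf_t)$-Markov process with the same dynamics. We always take $I$ large enough to contain the loci under discussion.

For $p=\{i,j\}$, let $T_p(x)$ be the time at which $(i,x)$ and $(j,x)$ join the same lineage. Then $G(T_p(x))$ is a standard exponential variable. The number $N_t(x)$ of lineages carrying $x$ is the block count of Kingman's coalescent at time $G(t)$. We set
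\[
L(x)=\int_0^\infty N_t(x)\ind_{\{N_t(x)\ge2\}}\,dt,\qquad H(J)=\sup_{x\in J}\max_pT_p(x).
\]

\subsection{The stationary branching population}

Given the size $Z$ of the population \eqref{eq:Z}, the genealogy at one locus is Kingman's coalescent with rate $\lambda(t)=2\beta/Z_{-t}$, see \cite{perkins}. We define the recombining genealogy with the same rate.

Let us check \eqref{eq:H}. The process $Z$ is reversible, ergodic and locally H\"older, and $Z_0$ is distributed as $\Gamma_2/2\theta$. Hence $G(t)/t\to4\beta\theta$ a.s. By It\^o's formula $\ee^{-2\beta\theta t}/Z_t$ is a positive local martingale, so $\P(\sup_{[0,1]}1/Z>r)\le C/r$. The same bound holds for $\sup_{[0,1]}Z$, which is integrable. The Borel--Cantelli lemma gives $\lambda(t)+1/\lambda(t)=O(t^2)$ a.s.\ as $t\to\infty$.

\subsection{Martingales}

An integrable variable $Y$ is \emph{attached to} an interval $J$ if it is a function of the trace on $J$, with its mutations, up to time $H(J)$. By consistency, $M^Y_t=\E[Y|\cf_t]$ is also a martingale in the filtration of this trace. That filtration is generated by a marked point process with continuous compensator. Hence $M^Y$ is purely discontinuous, jumps only when the trace jumps, and is constant after $H(J)$; see \cite[Section III.4]{js}. We set
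\[
\{Y,Y'\}=\sum_t|\Delta M^Y_t\,\Delta M^{Y'}_t|,
\]
so that $|\Cov(Y,Y')|\le\E\{Y,Y'\}$. The inequalities of H\"older and Burkholder give, for every event $B$ and $m>2$,
\begin{equation}\label{eq:bdg}
\E\big[\{Y,Y'\}\ind_B\big]\le C_m\|Y\|_m\|Y'\|_m\,\P(B)^{1-2/m}.
\end{equation}

Put $\varphi(z)=\ee^{\ii z}-1-\ii z$. The next lemma is the form of the method of stochastic exponentials that we need.

\begin{lem}\label{lem:exp}
Let $M$ be an $(\cf_t)$-martingale, bounded in $L^2$, with $M_0=0$. Let $u\in\R$ and let $\Psi_t$ be the compensator of $\sum_{s\le t}\varphi(u\Delta M_s)$. For every complex $z$ with $\Re z<1$,
\[
\big|\E[\ee^{\ii uM_\infty}]-\ee^z\big|\le4\,\E|\Psi_\infty-z| .
\]
\end{lem}

\begin{proof}
The process $\Psi$ is continuous and its real part is non-increasing. By It\^o's formula, $\exp(\ii uM+z-\Psi)$ is a local martingale. Stop it at the first time $\tau$ when $\Re\Psi=\Re z-1$. It is then bounded by $\ee$, so $\E[\exp(\ii uM_\tau+z-\Psi_\tau)]=\ee^z$.

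If $|\Psi_\infty-z|<1$, then $\tau=\infty$ and the variable in this expectation differs from $\ee^{\ii uM_\infty}$ by at most $2|\Psi_\infty-z|$. Otherwise the difference is at most $1+\ee$.
\end{proof}

\section{Dependence between distant loci}\label{sec:common}

\subsection{Common mergers}

\begin{lem}\label{lem:height}
Let $\ell\ge1$ and let $I$ be an interval of length at most $\ell$. Then $\P(H(I)>t)\le C\ell\ee^{-ct}$, and the same holds under $\P^p$. In particular, local statistics have moments of all orders under these laws.
\end{lem}

\begin{proof}
Cover $I$ by at most $2\ell/\varepsilon$ closed intervals of length $\varepsilon=\ee^{-G(t)/2}$. The trace on one of them is cut twice before time $t$ with probability at most $C\varepsilon^2t^2$. If it is cut at most once, each of its loci has the same genealogy up to time $t$ as one of the two endpoints. Hence
\[
\P(H(I)>t)\le C\ell\varepsilon^{-1}(\varepsilon^2t^2+\ee^{-G(t)}),
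\]
and \eqref{eq:H} gives the bound. Given the trees, $\Card\cd_0$ is Poisson with mean at most $\mu nwH([0,w))$, which yields the moments.
\end{proof}

Let $I,J$ be intervals at distance $d>0$. A merger is \emph{common} if each of the two lineages meets both $I$ and $J$. These are the only events at which the traces on $I$ and on $J$ jump together.

Let $K_t$, $K'_t$ and $S_t$ be the numbers of lineages which meet $I$, $J$ and both. Common mergers occur at rate $\lambda(t)\binom{S_t}2$. A cut never increases $S$, and cuts between $I$ and $J$ decrease it at rate $dS$. Mergers increase it by one at rate at most $\lambda KK'$. Therefore
\begin{equation}\label{eq:drift}
\begin{aligned}
\partial_t\E[S_t]&\le-d\,\E[S_t]+\lambda(t)\E[K_tK'_t],\\
\partial_t\E\tbinom{S_t}2&\le-2d\,\E\tbinom{S_t}2+\lambda(t)\E[K_tK'_tS_t].
\end{aligned}
\end{equation}

\begin{lem}\label{lem:common}
Let $I,J$ have lengths at most $\ell$, with $\ell\ge1$ and $d\ge1$. The probability of a common merger during $[0,H(I)]$ is at most $C\ell^Cd^{-3/4}$. The probability of one during $[d^{-3/4},H(I)]$ is at most $C\ell^Cd^{-4/3}$.
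\end{lem}

\begin{proof}
Put $T=1+\log^2d$, and let $Q$ stand for any quantity $C(\ell+T)^C$. The process $K$ increases at rate at most $\ell K$ and decreases at rate $\lambda\binom K2$. The drift of $K^m$ is thus at most
\[
C\ell K^m-c\lambda K^{m+1}+C\lambda\le C(\lambda+\ell^{m+1}\lambda^{-m}).
\]
So each moment of $K_t$ and $K'_t$ is bounded by $Q$ for $t\le T$.

By \eqref{eq:drift}, $\E[S_t]\le n\ee^{-dt}+Q/d$. Since $S\le K$, the Cauchy--Schwarz inequality gives $\E[K_tK'_tS_t]\le Q\,\E[S_t]^{1/2}$. The second line of \eqref{eq:drift} then gives
\[
\E\tbinom{S_t}2\le Q(\ee^{-dt/2}+d^{-3/2}).
\]
The mean number of common mergers during $[s,T]$ is therefore at most $Q(d^{-1}\ee^{-ds/2}+d^{-3/2})$. Finally, $\P(H(I)>T)\le C\ell d^{-2}$ by Lemma \ref{lem:height}.
\end{proof}

Together with \eqref{eq:bdg}, the first bound shows that, for $Y,Y'$ attached to $I,J$,
\begin{equation}\label{eq:mix}
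|\Cov(Y,Y')|\le C\ell^C\|Y\|_6\|Y'\|_6\,d^{-1/2}.
\end{equation}

\subsection{Shared segments}

For $x<y$, let $\zeta_p(x,y)$ be the time of the first merger or cut of the trace on $p\times[x,y]$. Its hazard rate is $\lambda(t)+2(y-x)$. We say that $p$ \emph{shares} $[x,y]$ if this first event is the merger, that is, if $\zeta_p(x,y)=T_p(x)$. The compensator of this merger has total mass
\[
A_p(x,y)=G(\zeta_p(x,y)).
\]
For $r=y-x\ge1$, we get from \eqref{eq:H} that $\|A_p(x,y)\|_6\le C/r$ and
\begin{equation}\label{eq:share}
\P(p\text{ shares }[x,y])=\E[A_p(x,y)]=\int_0^\infty\!\lambda(t)\ee^{-G(t)-2rt}dt=\frac{\lambda_0}{2r}+O(r^{-1-\alpha}).
\end{equation}

From now on we allow a local statistic to contain, in addition to \eqref{eq:local}, a linear combination of the variables
\[
\xi^p_k=\int_k^{k+1}\big(1-G(T_p(x))\big)\,dx .
\]
We have $\delta_{p'}(\xi^p)=\ind_{\{p=p'\}}$. The martingale of $\xi_k^p$ is the integral over $[k,k+1)$ of $\ind_{\{T_p(x)\le t\}}-G(t\wedge T_p(x))$. The next proposition says that shared segments account for all of the non-summable dependence.

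\begin{prop}\label{prop:cov}
Let $f,g$ be local statistics.
\begin{itemize}
\item[(i)] If $\delta_p(f)\delta_p(g)=0$ for all $p$, then $\E\{f_0,g_k\}\le C(1+|k|)^{-5/4}$.
\item[(ii)] As $k\to+\infty$, $\Cov(f_0,f_k)=\kappa/(2k)+O(k^{-1-c})$.
\item[(iii)] The probability that $T_p(x)=T_p(y)$ although $p$ does not share $[x,y]$ is at most $C(1+y-x)^{-5/4}$.
\end{itemize}
\end{prop}

\begin{proof}
Take $I=[0,w)$ and $J=[k,k+w)$. We may assume $d=k-w\ge1$. Put $\tau=d^{-3/4}$. Consider the events of the trace on $I\cup J$ other than cuts between $I$ and $J$, and let $\sigma<\sigma'$ be the first two. Until $\sigma'$ there are at most $2n+1$ lineages, so these events have bounded rate and $\P(\sigma'\le\tau)\le C\tau^2$.

Let $B$ be the event that $\sigma'\le\tau$, or that a common merger occurs during $[\tau,H(I)]$. By Lemma \ref{lem:common}, $\P(B)\le Cd^{-4/3}$. By \eqref{eq:bdg} with $m$ large, $\E[\{f_0,g_k\}\ind_B]\le Cd^{-5/4}$.

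Let $O_p$, for $p=\{i,j\}$, be the event that $\sigma\le\tau$ and that $\{i\}\times(I\cup J)$ and $\{j\}\times(I\cup J)$ merge at time $\sigma$. Outside $B$, the two martingales can jump together only at time $\sigma$, on one of the events $O_p$. On $O_p$, the density of $\sigma$ at $t\le\tau$ lies between $\lambda(t)\ee^{-(2d+C)t}$ and $\lambda(t)\ee^{-2dt}$. Thus $\P(O_p)=\lambda_0/(2d)+O(d^{-1-\alpha})$.

We now compute the jumps on $O_p\cap\{\sigma=t\}$. Let $E_t$ be the event that nothing happens to the trace on $I$ before time $t$. The martingale of $f_0$ jumps from $\E[f_0|E_t]$ to $\E^p[f_0|E_t]+O(t)$, where the term $O(t)$ comes from $L$ and $\xi^p$. Under both laws, $E_t$ has probability $1-O(t)$ and $f_0$ is square integrable. So the jump is $\delta_p(f)+O(\sqrt t)$, and likewise for $g_k$. Since $\int_0^\infty\sqrt t\,\ee^{-2dt}dt\le Cd^{-3/2}$, we obtain
\[
\E\sum_t\Big|\Delta M_t^{f_0}\Delta M_t^{g_k}-\sum_p\delta_p(f)\delta_p(g)\ind_{O_p\cap\{\sigma=t\}}\Big|\le Cd^{-5/4}.
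\]
This proves (i) and (ii).

For (iii), define $B$ and $O_p$ with $I=\{x\}$ and $J=\{y\}$. Outside $B$, the equality $T_p(x)=T_p(y)$ implies $O_p$, and then $p$ shares $[x,y]$.
\end{proof}

\section{Fluctuations of local statistics}\label{sec:local}

Part (i) of Theorem \ref{thm:A} follows from Proposition \ref{prop:cov}(ii), which also gives
\begin{equation}\label{eq:v}
\sum_{|k|\le D}\Cov(f_0,f_k)=\kappa\log D+v+O(D^{-c}).
\end{equation}

\subsection{The characteristic function}

Let $\gamma$ be Euler's constant. We shall use the classical formula, for $s\neq0$ and $b>0$:
\begin{equation}\label{eq:ci}
\int_b^\infty\ee^{\ii sr}\frac{dr}r=\omega(s)-\log b+O(|s|b),\qquad
\omega(s)=\log\frac1{|s|}-\gamma+\frac{\ii\pi}2\sgn(s).
\end{equation}
Omitting the pairs with $\delta_p=0$, we define
\[
\psi(u)=-\frac{u^2}2\Big(v+\lambda_0\sum_p\delta_p^2\,\omega(u\delta_p)\Big).
\]

\begin{theo}\label{thm:cf}
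There exists $c>0$ such that, for $R$ large and $0<|u|\le R^{c-1/2}$,
\[
\big|\E[\ee^{\ii u\Sigma_R}]-\ee^{R\psi(u)}\big|\le CR^{-c}.
\]
The bound is uniform over $f$ in a bounded subset of a finite-dimensional space of local statistics.
\end{theo}

\begin{proof}
Let $M^k$ be the martingale of $f_k$, and let $M$ be that of $\Sigma_R$. With the notation of Lemma \ref{lem:exp}, we shall prove that
\begin{equation}\label{eq:goal}
\E|\Psi_\infty-R\psi(u)|\le CR^{-c}.
\end{equation}
As $\Re\Psi_\infty\le0$, this gives $\Re(R\psi(u))<1$ for large $R$, and the lemma applies. All the estimates below are uniform in the stated sense.

\medskip\noindent\emph{Step 1: a jump as an integral over pairs of loci.}
Put $\tilde f=f-\sum_p\delta_p\xi^p$, so that $\delta_p(\tilde f)=0$ for all $p$. At a jump time $t$, which we omit from the notation, define for $x\in[0,R)$:
\[
h_0(x)=\Delta M_t^{\tilde f_{\lfloor x\rfloor}},\qquad h_p(x)=\ind_{\{T_p(x)=t\}},\qquad h=h_0+\sum_p\delta_ph_p .
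\]
Then $\int_k^{k+1}h=\Delta M^k_t$. Integrating first in $y$ and then in $x$, one checks that
\begin{equation}\label{eq:double}
\varphi(u\Delta M_t)=-u^2\iint_{0\le x<y<R}h(x)h(y)\exp\Big(\ii u\int_x^yh\Big)\,dx\,dy .
\end{equation}

Let $J_p(x,y)=J_p(y,x)$ be the indicator that $p$ shares $[x,y]$ and $T_p(x)=t$. If it equals $1$, then $h_p=1$ on $[x,y]$. With $a,b$ ranging over $0$ and the pairs, set
\[
\epsilon(x,y)=|h_0(x)h_0(y)|+\sum_{a\ne b}|h_a(x)h_b(y)|+\sum_p\big(h_p(x)h_p(y)-J_p(x,y)\big).
\]
Parts (i) and (iii) of Proposition \ref{prop:cov} give
\begin{equation}\label{eq:eps}
\E\sum_t\int_k^{k+1}\!\!\int_l^{l+1}\epsilon(x,y)\,dx\,dy\le C(1+|k-l|)^{-5/4}.
\end{equation}

\medskip\noindent\emph{Step 2: three ranges of distances.}
Let $X=R^{3/5}$ and $D=\lceil R^\eta\rceil$, where $\eta>0$ is small. We modify the double integral in \eqref{eq:double}. The \emph{cost} of a modification is the expected sum over $t$ of its modulus.

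\emph{Short range: $\lfloor y\rfloor-\lfloor x\rfloor\le D$.} We replace the exponential by $1$. By Burkholder's inequality, $\E\sum_t(\int_k^{k+1}|h|)^3\le C$. By H\"older's inequality, the cost is thus at most $C|u|RD^2$. What remains is $\frac12\sum_{|k-l|\le D}\Delta M^k_t\Delta M^l_t$.

\emph{Long range: $y-x>X$.} We replace $h(x)h(y)$ by $\sum_p\delta_pJ_p(x,y)h(y)$. The difference is at most $C\epsilon(x,y)$, so the cost is at most $CRD^{-1/4}$. The set of $y>x$ such that $J_p(x,y)=1$ is an interval starting at $x$. Over it we integrate a derivative, whence
\[
\Big|\int_{x+X}^RJ_p(x,y)\,h(y)\exp\Big(\ii u\int_x^yh\Big)dy\Big|\le\frac2{|u|}J_p(x,x+X).
\]
By \eqref{eq:share}, we can drop this range at the further cost $CR/(|u|X)$.

\emph{Middle range: the remaining set, say $\cR$.} We replace $h(x)h(y)$ by $\sum_p\delta_p^2J_p(x,y)$, again at cost $CRD^{-1/4}$. In the term $p$, we then replace $\int_x^yh$ by $\delta_p(y-x)$. The change is at most a constant times
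\[
|u|\iiint_{x<s<y\le x+X}h_p(x)h_p(y)\,|h-\delta_ph_p|(s)\,dx\,ds\,dy.
\]
Keep whichever of $x,y$ is farther from $s$, and integrate out the other. We get the bound
\[
C|u|\iint_{|x-s|\le X}|x-s|\,\epsilon(x,s)\,dx\,ds .
\]
By \eqref{eq:eps}, the cost is at most $C|u|RX^{3/4}$.

\medskip\noindent\emph{Step 3: compensators.}
The $L^1$ norm of the compensator of a sum of jumps is at most the expected sum of their moduli. So Step 2 gives
\begin{equation}\label{eq:step3}
\E\Big|\Psi_\infty+u^2\Big(V_0+\sum_p\delta_p^2V_p\Big)\Big|
\le CRu^2\big(D^{-1/4}+|u|D^2+|u|X^{3/4}\big)+\frac{CR|u|}X,
\end{equation}
where, with $0\le k,l<R$,
\[
V_0=\frac12\sum_{|k-l|\le D}\langle M^k,M^l\rangle_\infty,\qquad
V_p=\iint_\cR\ee^{\ii u\delta_p(y-x)}A_p(x,y)\,dx\,dy .
\]

\medskip\noindent\emph{Step 4: concentration.}
For fixed $k$, the sum over $l$ in $V_0$ is attached to an interval of length $2D+w$, and has $L^6$ norm at most $CD$. By \eqref{eq:mix}, $\Var(V_0)\le CD^CR^{3/2}$.

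Next take $(x,y)$ and $(x',y')$ in $\cR$ with $|x-x'|>X$, so that the two intervals are disjoint. The martingale of $A_p(x,y)$ jumps only at time $\zeta_p(x,y)$. It can jump together with that of $A_p(x',y')$ only if $T_p(x)=T_p(x')$. By Lemma \ref{lem:common}, this has probability at most $C|x-x'|^{-3/4}$. Using \eqref{eq:bdg}, and the Cauchy--Schwarz inequality when $|x-x'|\le X$, we get
\[
\big|\Cov\big(A_p(x,y),A_p(x',y')\big)\big|\le C\,\frac{\ind_{\{|x-x'|\le X\}}+|x-x'|^{-1/2}}{(y-x)(y'-x')}\cdot
\]
Hence $\E|V_p-\E[V_p]|^2\le CRX\log^2R$.

\medskip\noindent\emph{Step 5: expectations.}
By \eqref{eq:v} and \eqref{eq:share},
\begin{align*}
\E[V_0]&=\frac R2(\kappa\log D+v)+O(RD^{-c}+D^2),\\
\E[V_p]&=\frac{\lambda_0R}2\int_D^X\ee^{\ii u\delta_pr}\frac{dr}r+O(RD^{-c}+X).
\end{align*}
For $\delta_p\neq0$, extending the last integral to infinity changes it by $O(1/(|u\delta_p|X))$. When we apply \eqref{eq:ci}, the terms in $\log D$ cancel, and the main term of $-u^2\E[V_0+\sum_p\delta_p^2V_p]$ is $R\psi(u)$.

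Fix $\eta$ small enough. The sum of all the errors, including \eqref{eq:step3}, is then at most
\[
C\big(u^2R^{1-c'}+|u|^3R^{29/20}+|u|R^{2/5}\big)
\]
for some $c'>0$. This gives \eqref{eq:goal} for $|u|\le R^{c-1/2}$ and $c$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

To get (ii), fix $s,s'\in\R$. Apply Theorem \ref{thm:cf} with $u=R^{-1/2}$ to the statistic $sf/\sqrt{\log R}+s'g$. Its coefficients $\delta_p$ are $s\delta_p(f)/\sqrt{\log R}$. Its constant $v$ tends to $s'^2v(g)$, because $v$ is a quadratic form. Therefore
\[
R\psi(u)\longrightarrow-\frac{s^2}2\,\frac{\kappa(f)}2-\frac{s'^2}2\,v(g),
\]
which proves (ii).

For (iii), put $b=R^{1/4}$. From $\varphi(sx)=-s^2\int_0^x(x-r)\ee^{\ii sr}dr$ and \eqref{eq:ci}, we get
\begin{align*}
\int_b^\infty\varphi(sx)\frac{dx}{x^3}
&=-s^2\int_0^b\Big(\frac1b-\frac r{2b^2}\Big)\ee^{\ii sr}dr-s^2\int_b^\infty\ee^{\ii sr}\frac{dr}{2r}\\
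&=-\frac{s^2}2\Big(\frac32+\omega(s)-\log b+O(|s|b)\Big).
\end{align*}
The characteristic exponent of $Y_R$ is thus $R\psi(u)+O(R^{5/4}|u|^3)$. After decreasing $c$, the characteristic functions of $\Sigma_R/\sqrt R$ and $Y_R/\sqrt R$ differ by at most $CR^{-c}$ at every $|s|\le R^c$. By a bound on first moments, they also differ by at most $CR^{1/4}|s|$. Thanks to its Gaussian part, $Y_R/\sqrt R$ has a density bounded uniformly in large $R$. Esseen's smoothing inequality then bounds the Kolmogorov distance by $CR^{-c}\log R$. \qed

\subsection{Composite likelihood estimators}

Let the model depend on a parameter $\vartheta\in\R^m$ with true value $\vartheta_0$. We consider estimators $\hat\vartheta_R$ which solve $\sum_{k=0}^{R-1}F_\vartheta(\cd_k)=0$, where $F_\vartheta$ takes values in $\R^m$.

For a composite likelihood, $F_\vartheta$ is the score of one window. For example, let $\nu_j$ be the number of sites in $[0,1)$ with $j$ carriers, and let $m_j(\vartheta)$ be its mean. Inference from the frequency spectrum uses $F_\vartheta=\sum_j(\nu_j/m_j(\vartheta)-1)\nabla m_j(\vartheta)$.

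\begin{cor}\label{cor:cl}
Assume that $F_\vartheta$ is of class $C^2$ near $\vartheta_0$, and that it is bounded there, with its first two derivatives, by $C(1+\Card\cd)^C$. Assume that $\E[F_{\vartheta_0}]=0$, that $\ci=-\E[\partial_\vartheta F_{\vartheta_0}]$ is invertible, and that $\hat\vartheta_R$ is consistent. Put $b_p=\ci^{-1}\E^p[F_{\vartheta_0}]$. Then
\[
\sqrt{\frac R{\log R}}\,(\hat\vartheta_R-\vartheta_0)\longrightarrow\cn\Big(0,\frac{\lambda_0}2\sum_pb_pb_p^{\sf T}\Big).
\]
If $a$ is orthogonal to all the $b_p$, then $\sqrt R\,a\cdot(\hat\vartheta_R-\vartheta_0)$ converges to $\cn(0,v(a\cdot\ci^{-1}F_{\vartheta_0}))$. When $F$ is symmetric in the individuals, the $b_p$ are all equal.
\end{cor}

\begin{proof}
Put $\Delta=\hat\vartheta_R-\vartheta_0$. Taylor's formula and Theorem \ref{thm:A}(i) give
\[
R^{-1}\Sigma_R(F_{\vartheta_0})=\big(\ci+O_\P(\sqrt{\log R/R})\big)\Delta+O_\P(|\Delta|^2).
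\]
By consistency $\Delta=O_\P(\sqrt{\log R/R})$. Hence $\Delta=R^{-1}\ci^{-1}\Sigma_R(F_{\vartheta_0})+O_\P(\log R/R)$, and we apply Theorem \ref{thm:A}(ii) to the linear combinations of the coordinates.
\end{proof}

\begin{rem}
Take $\lambda\equiv1$, $\mu>0$ and $n\ge4$. Let $\pi_R$ be the average number of differences between two sampled chromosomes. The classical estimators of $\mu$, based on $\mathrm{Seg}_R$ or on $\pi_R$, have $\kappa>0$ and converge at rate $\sqrt{R/\log R}$. The unbiased estimator
\[
\frac{n\pi_R/2-\mathrm{Seg}_R}{R\,(n-2h_n)}
\]
has $\kappa=0$. It is asymptotically normal at the faster rate $\sqrt R$.
\end{rem}

\begin{rem}
Variances are often estimated by the sum of the squares of the centered sums over blocks of length $B$. By Theorem \ref{thm:A}(i), this sum has mean $O(R(1+\log B))$. So if $\kappa>0$ and $B=R^{o(1)}$, the coverage probability of the resulting confidence intervals tends to $0$.
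\end{rem}

\section{Total length for large samples}\label{sec:length}

In this section constants do not depend on $n$, and $Q$ stands for any quantity $C(1+t)^C$.

\subsection{Preliminary results}

We use the following standard facts on Kingman's coalescent, which come from writing its hitting times as sums of independent exponential variables.
\begin{itemize}
\item With $\nu(t)=1+\min(n,1/t)$, every positive or negative moment of $N_t(x)/\nu(t)$ is bounded uniformly in $n$ and $t$.
\item We have $\P(N_t(x)\ge2)\le3\ee^{-G(t)}$.
\item As $n\to\infty$ and $t\to0$, $N_t(x)(1/n+G(t)/2)\to1$ in probability.
\end{itemize}

For $N\geq2$, let $a(t,N)$ be the difference between the mean lengths of the trees started at time $t$ from $N$ and from $N-1$ lineages. Put $a(t,1)=0$.

\begin{lem}\label{lem:a}
We have $0\le a(t,N)\le Q/N$, and $Na(t,N)\to2/\lambda_0$ as $N\to\infty$ and $t\to0$.
\end{lem}

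\begin{proof}
Let $N_r$ be the block count of the standard coalescent started from $N$. Let $e_N(r)$ be the difference between $\E[N_r\ind_{\{N_r\ge2\}}]$ and its analogue for $N-1$. Then
\[
a(t,N)=\int_0^\infty\frac{e_N(r)\,dr}{\lambda\big(G^{-1}(G(t)+r)\big)}
\qquad\text{and}\qquad\int_0^\infty e_N(r)\,dr=\frac2{N-1}\cdot
\]
The difference $e_N(r)$ is non-negative, and at most twice the probability that a given leaf has not merged by time $r$. This probability is $\E\binom{N_r}2/\binom N2\le C(Nr)^{-2}\ee^{-r/2}$. By \eqref{eq:H}, the factor $1/\lambda$ is at most $Q(1+r)^C$, and tends to $1/\lambda_0$ as $t,r\to0$. Both claims follow.
\end{proof}

Let $M$ be the martingale of $\Lambda_{n,R}-\E[\Lambda_{n,R}]$, and put $a_t(x)=a(t,N_{t-}(x))$. The martingale jumps only at mergers. The jump is $-\int_0^Rh$, where $h(x)=a_t(x)$ if both lineages carry $x$, and $h(x)=0$ otherwise. Let $S_t(x,y)$ count the lineages carrying both $x$ and $y$. Then
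\[
\langle M\rangle_\infty=\int_0^\infty\!\!\iint_{[0,R]^2}\chi_t(x,y)\,dx\,dy\,dt,\qquad
\chi_t(x,y)=\lambda(t)\tbinom{S_t(x,y)}2a_t(x)a_t(y).
\]

\subsection{A two-locus lemma}

\begin{lem}\label{lem:two}
Let $d=|x-y|$.
\begin{itemize}
\item[(i)] We have $\chi_t(x,y)\le Q$ and $\E[\chi_t(x,y)]\le C\ee^{-ct}(1+td)^{-3/2}$.
\item[(ii)] Let $n,d\to\infty$. Then $d\int_0^\infty\chi_t(x,y)\,dt$ converges in $L^1$ to $4/\lambda_0$ if $n/d\to\infty$, and to $1/\lambda_0$ if $n/d\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $N=N(x)$, $N'=N(y)$ and $S=S(x,y)$.

(i) Put $Y=\binom{S_t}2/(N_tN'_t)\le1$. Lemma \ref{lem:a} gives $\chi_t\le QY\ind_{\{N_t\ge2\}}$. This proves the first claim, and the second when $td\le1$.

Assume $td\ge1$ and put $\nu=\nu(t)\le(1+t)/t$. Integrating the first line of \eqref{eq:drift} from time $t/4$, we get for $s\in[t/2,t]$:
\[
\E[S_s]\le C\nu\ee^{-td/4}+Q\nu^2/d\le Q\nu/(td).
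\]
H\"older's inequality then gives $\E[N_sN'_sS_s]\le Q\nu^3(td)^{-9/10}$. Integrating the second line of \eqref{eq:drift} from time $t/2$, we get $\E\binom{S_t}2\le Q\nu^2(td)^{-19/10}$. Since $Y\le Y^{9/10}$, another use of H\"older's inequality gives
\[
\E[Y\ind_{\{N_t\ge2\}}]\le\Big(\nu^{-2}\,\E\tbinom{S_t}2\Big)^{9/10}\,
\E\Big[\Big(\frac{\nu^2}{N_tN'_t}\Big)^9\ind_{\{N_t\ge2\}}\Big]^{1/10}\le Q(td)^{-3/2}\ee^{-ct}.
\]

(ii) Take $t=\tau/d$ with $\tau>0$ fixed. We show that $S_t/N_t$ converges in probability to a constant $q(\tau)$. Lemma \ref{lem:a} then gives $\chi_t\to2q(\tau)^2/\lambda_0$. By (i) and dominated convergence, the limit in (ii) is $(2/\lambda_0)\int_0^\infty q^2$.

Suppose $n/d\to0$. The trace on $\{x,y\}$ has at most $2n$ lineages, so the mean number of its mergers before time $t$ is $O(n^2/d)=o(n)$. Each initial lineage escapes cuts with probability $\ee^{-\tau}$. Hence $q(\tau)=\ee^{-\tau}$ and $\int q^2=1/2$.

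Suppose $n/d\to\infty$. On the time scale $\tau$, both $N/d$ and $N'/d$ tend to $2/(\lambda_0\tau)$, locally uniformly on $(0,\infty)$. The process $S$ increases by one at rate $\lambda(N-S)(N'-S)$, and decreases by one at rate $dS+\lambda\binom S2$. On compact ranges of $\tau$, the drift of $S/d$ is thus bounded in probability, and its martingale part has quadratic variation $O_\P(1/d)$. So $S/d$ is tight, and every limit point $s$ satisfies
\[
s'=-s+\lambda_0\Big(\Big(\frac2{\lambda_0\tau}-s\Big)^2-\frac{s^2}2\Big).
\]
The function $q=\lambda_0\tau s/2$ takes its values in $[0,1]$ and solves
\[
\tau q'=-\tau q+(1-q)(2-q),\qquad\tau>0.
\]
The derivative of the right-hand side in $q$ is at most $-1$. For two such solutions, $\tau|q_1-q_2|$ is therefore non-increasing. It tends to $0$ at $0$, so $q_1=q_2$. One checks that $q(\tau)=2/(2+\tau)$ is a solution. Hence $\int q^2=2$.
\end{proof}

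\subsection{Proof of Theorem \ref{thm:B}}

For $B\ge1$, let $V(B)$ be the part of $\langle M\rangle_\infty$ which comes from the pairs with $|x-y|\le B$. Put $\bar\rho=\min(\rho,1)$, and let $B\le R$ satisfy $\log B/\log R\to b\ge\bar\rho$.

By Lemma \ref{lem:two}(i), $\E\int_0^\infty\chi_t\,dt\le C/(1+d)$. So, for large fixed $K$, the distances $d\le K$ and $n/K\le d\le Kn$ contribute $O(R\log K)$ in $L^1$. We apply Lemma \ref{lem:two}(ii) to the other distances, let $R\to\infty$ and then $K\to\infty$. This gives
\begin{equation}\label{eq:VB}
\frac{V(B)}{R\log R}\longrightarrow\frac{8\bar\rho+2(b-\bar\rho)}{\lambda_0}\quad\text{in }L^1 .
\end{equation}
The choice $B=R$ gives the equivalent of the variance.

Now put $u=s/\sqrt{R\log R}$ with $s$ fixed, $t_1=1/(n\sqrt R)$ and $B=\min(R,1/t_1)$. The limit in \eqref{eq:VB} is then $\min(1+8\rho,2+6\rho,8)/\lambda_0$. By Lemma \ref{lem:exp}, it suffices to prove that $\Psi_\infty+u^2V(B)/2\to0$ in $L^1$.

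\emph{Before time $t_1$.} Since $|\varphi(z)|\le2|z|$,
\[
|\Psi_{t_1}|\le2|u|\int_0^{t_1}\!\!\int_0^R\lambda(t)\tbinom{N_t(x)}2a_t(x)\,dx\,dt\le C|u|Rnt_1\longrightarrow0 .
\]

\emph{After time $t_1$.} We have $\E|\langle M\rangle_\infty-\langle M\rangle_{t_1}-V(B)|\le CR$. Indeed, by Lemma \ref{lem:two}(i), each of the regions $\{t\le t_1,\ d\le1/t_1\}$ and $\{t>t_1,\ d>1/t_1\}$ contributes $O(R)$. As $|\varphi(z)+z^2/2|\le z^2\min(1,|z|)$, it remains to show that
\begin{equation}\label{eq:lind}
\E\sum_{t>t_1}(\Delta M_t)^2\min(1,|u\Delta M_t|)=o(R\log R).
\end{equation}

Fix $K\ge1$ and set $m_t(x)=\int_0^Ra_t(y)\ind_{\{|y-x|\le K/t\}}dy$. For $t>t_1$, we have
\[
\E[m_t(x)]\le\frac{QK}{t\nu(t)}\le QK\sqrt R.
\]
Consider a jump of size $z=\int h$. For each $x$, either $z\le2m_t(x)$, or $z\le2\int_{|y-x|>K/t}h(y)\,dy$. Write $z^2=\int h(x)z\,dx$ and take compensators. The left-hand side of \eqref{eq:lind} is then at most
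\[
\int_{t_1}^\infty\!\!\iint_{[0,R]^2}\E\Big[\chi_t(x,y)\Big(2\cdot\ind_{\{t|x-y|>K\}}+\min\big(1,2|u|m_t(x)\big)\Big)\Big]dx\,dy\,dt .
\]
By Lemma \ref{lem:two}(i), the first term contributes at most $CK^{-1/2}R\log R$. The expectation of the second is bounded both by $\E[\chi_t]$ and by $QK/\sqrt{\log R}$. It is therefore at most
\[
C\ee^{-ct}(1+t|x-y|)^{-9/8}K^{1/4}(\log R)^{-1/8},
\]
whose integral is at most $CK^{1/4}R(\log R)^{7/8}$. Letting $R\to\infty$ and then $K\to\infty$ proves \eqref{eq:lind}. \qed

\section{Simulation in the branching population}\label{sec:simul}

We prove Theorem \ref{thm:C}. The computation is a version, for \eqref{eq:Z}, of the change of dimension for Bessel processes and of the beta--gamma identity of Yor \cite{yor}.

Since $Z$ is reversible, the past population size solves \eqref{eq:Z}, and together with the lineages it forms a Markov process. So it suffices to check one step, from $k\ge2$ lineages and size $z$. Cuts occur at the constant rate $r$, independently of $Z$, and mergers at rate $\beta k(k-1)/Z$.

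Let $\mathcal L=\beta z\partial_z^2+2\beta(1-\theta z)\partial_z$. We have
\[
\Big(\mathcal L-\frac{\beta k(k-1)}z\Big)z^{k-1}=-2\beta\theta(k-1)\,z^{k-1}.
\]
The Doob transform by $z^{k-1}$ has generator $\beta z\partial_z^2+2\beta(k-\theta z)\partial_z$, and is conservative on $(0,\infty)$. Put $x=zc_\theta(t)$ and $b=c_\theta(t)+2\theta=\ee^{2\beta\theta t}c_\theta(t)$. At time $t$, this branching diffusion with immigration is distributed as $\Gamma_{2k+J}/b$, where $J$ is Poisson with mean $x$. For $m\in\{0,1\}$ and $g\ge0$ measurable, it follows that
\begin{equation}\label{eq:fk}
\E_z\Big[\ee^{-\int_0^t\beta k(k-1)Z_s^{-1}ds}Z_t^{-m}g(Z_t)\Big]=\sum_{j\ge0}w_m(j)\,\E\big[g(\Gamma_{k+j+1-m}/b)\big],
\end{equation}
where
\[
w_m(j)=b^mx^{k-1}\,\frac{\ee^{-x}x^j}{j!}\,\frac{\Gamma(k+j+1-m)}{\Gamma(2k+j)}\cdot
\]
For $m=0$, this is the law of $Z_t$ on the event that no merger has occurred. For $m=1$, after multiplication by $\beta k(k-1)$, it is the joint density of the merger time and the size at that time.

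We now compute the same quantities for the algorithm. There, $T'>t$ if and only if $V<xU$. On this event, let $P_t$ be Poisson with mean $x-V$. Writing $V=xy$, we get
\[
\P(T'>t,\ P_t=j)=\int_0^1\frac{x^{k-1}y^{k-2}}{\Gamma(k-1)}\,(1-y)^k\,\frac{\ee^{-x}x^j(1-y)^j}{j!}\,dy=w_0(j).
\]
Next, $|dx/dt|=\beta xb$. Conditioning on $U=y$, we get
\begin{align*}
\frac{\P(T'\in dt,\ P_{T'}=j)}{dt}
&=\beta xb\int_0^1k(1-y)^{k-1}\,\frac{x^{k-2}y^{k-1}}{\Gamma(k-1)}\,\frac{\ee^{-x}x^j(1-y)^j}{j!}\,dy\\
&=\beta k(k-1)\,w_1(j).
\end{align*}
The shapes used in step (iii) are $k+j+1$ in the first case and $k+j$ in the second. Both cases agree with \eqref{eq:fk}, which proves Theorem \ref{thm:C}. \qed

\end{document}
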